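\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\title[A Lagrangian proof of particle convergence and vacuum concentration]
{A short Lagrangian proof of particle convergence and vacuum concentration for the one-dimensional compressible Navier--Stokes--Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible Navier--Stokes--Vlasov system, vacuum, energy equality, flow map, Kazhikhov--Shelukhin formula}
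\subjclass[2020]{35Q30, 35Q83, 35B40, 76N10}
\begin{document}
\begin{abstract}
Teng recently constructed finite-energy weak solutions of the compressible Navier--Stokes--Vlasov system on a reflecting interval, proved the energy equality, and found the large-time limits of the particle density and of the rescaled vacuum set. We give a shorter proof of the whole theorem. It rests on one function, the time integral of the stress along fluid paths, which determines the fluid density by an explicit formula. The Arzel\`a--Ascoli theorem for this function gives existence. Its large-time behavior gives both the $L^3$ limit of the particle density and the limiting vacuum measure. The proof uses no velocity averaging, no renormalization and no decay rate.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $I=(0,L)$, $\gamma>1$ and $\nu>0$. A viscous gas of density $\rho$ and velocity $u$, carrying particles with distribution $f(t,x,v)$, is governed by
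\begin{equation}\label{sys}
\begin{cases}
 \rho_t+(\rho u)_x=0,\\
 (\rho u)_t+(\rho u^2+\rho^\gamma)_x=\nu u_{xx}-\rho\int_\R(u-v)f\dd v,\\
 f_t+vf_x+\partial_v\big(\rho(u-v)f\big)=0,
\end{cases}
\end{equation}
with $u=0$ and specular reflection at the walls. Put $m=\rho u$ and $n=\int_\R f\dd v$. Integrals and norms with no stated domain are over $I$ or $I\times\R$. The data satisfy
\begin{equation}\label{data}
 0\le\rho_0\in L^\gamma,\qquad \int\frac{m_0^2}{\rho_0}<\infty,
 \qquad 0\le f_0\in L^\infty,\qquad \iint(1+v^2)f_0<\infty ,
\end{equation}
where $m^2/\rho$ means $0$ if $\rho=m=0$ and $+\infty$ if $\rho=0\ne m$. The energy and its dissipation are
\[
 E=\int\Big(\frac{m^2}{2\rho}+\frac{\rho^\gamma}{\gamma-1}\Big)+\frac12\iint v^2f,\qquad
 D=\nu\int u_x^2+\iint\rho f|u-v|^2 .
\]

Li and Shou \cite{LS} solved \eqref{sys} globally for regular periodic data without vacuum. Teng \cite{Teng} reached the class \eqref{data} by taking limits of their solutions. We call any such limit a \emph{limit solution}. The definition, given in Appendix~\ref{weak}, includes every solution constructed in \cite[Appendix A]{Teng}. To describe the behavior at large times, set
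\[
 r=\frac1L\int\rho_0,\qquad S_0(a)=\frac1r\int_0^a\rho_0\quad(r>0),\qquad
 N_0(a)=\int_0^a\!\!\int_\R f_0,\qquad Z_t=\{x\in I:\rho(t,x)=0\}.
\]
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{Teng}.

\begin{theorem}\label{main}
For all data \eqref{data} there is a limit solution. Every limit solution is a global finite-energy weak solution of \eqref{sys} with
\begin{equation}\label{energy}
 E(t)+\int_0^tD(s)\dd s=E(0)\qquad\text{for every }t\ge0 .
\end{equation}
If $r>0$, it also has the following properties as $t\to\infty$.

\smallskip\noindent\textup{(i)} We have $n(t)\to n_\infty$ in $L^3(I)$, where for all $\varphi\in C([0,L])$
\begin{equation}\label{profile}
 \int\varphi\,n_\infty\dd x=\iint\varphi\big(\operatorname{dist}(S_0(a)+v/r,\,2L\mathbb Z)\big)f_0(a,v)\dd a\dd v .
\end{equation}

\noindent\textup{(ii)} For some finite singular measure $\lambda_\infty$ on $[0,L]$ and all $\varphi\in C([0,L])$,
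\[
 e^{r^\gamma t/\nu}\int_{Z_t}\varphi\dd x\longrightarrow\int_{[0,L]}\varphi\dd\lambda_\infty .
\]
Thus $e^{r^\gamma t/\nu}|Z_t|\to V_*=\lambda_\infty([0,L])$. We have $V_*>0$ exactly when $|Z_0|>0$, and then, for Borel sets $A\subset[0,L]$,
\begin{gather}
 \frac{\lambda_\infty(A)}{V_*}=\int_{Z_0\cap S_0^{-1}(A)}W_0\dd a\Big/\int_{Z_0}W_0\dd a,\label{normalized}\\
 \nu\log W_0(a)=r\int_0^{S_0(a)}(S_0(a)-y)\,n_\infty(y)\dd y-\int_0^a(m_0+\rho_0N_0)\dd x .\label{weight}
\end{gather}
\end{theorem}

In \cite{Teng} the limits in (ii) are taken outside a null set of times. No time has to be excluded here. That paper also contains exponential rates, the sharpness of the exponent $3$, renormalization properties and a periodic version. These are separate from its main theorem, and we neither use nor reprove them.

\subsection*{Method of proof and related results}
Let $X(t,a)$ be the fluid flow and $J=X_a$. The proof is organized around
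\begin{equation}\label{Sigma}
 \Sigma(t,a)=\int_0^t(\nu u_x-\rho^\gamma)\big(s,X(s,a)\big)\dd s .
\end{equation}
The momentum equation gives $\Sigma_a$, which is controlled by the energy. The continuity equation gives $J$ as an explicit function of $\Sigma$ and $\rho_0$. These two facts shorten each of the four steps of \cite{Teng}.

\emph{Existence.} Along a subsequence of approximations, $\Sigma$ converges uniformly. Strong convergence of the density and convergence of the particle paths follow at once. This replaces the effective flux identity, Young measures, the DiPerna--Lions commutator and velocity averaging.

\emph{Energy equality.} In the variable $a$, the weight in the kinetic energy is the fixed function $\rho_0$. Mollification in time therefore suffices, even at vacuum.

\emph{Particles.} Integrability of the relative energy in time implies that $\Sigma(t)+r^\gamma t$ converges, and hence that $\limsup\|\rho(t)\|_\infty\le r$. This one-sided bound and conservation of mass give strong convergence of $n$ by Scheff\'e's argument. No Lyapunov functional or exponential rate is needed.

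\emph{Vacuum.} On $Z_0$ the formula for $J$ is $J=e^{\Sigma/\nu}$, so (ii) is a change of variables.

\smallskip
The formula for $J$ goes back to Kazhikhov and Shelukhin \cite{KS}, and J.~Li \cite{Li} used it in flow-map coordinates for strong solutions with vacuum. Lagrangian constructions for the fluid alone with rough positive density are due to Zlotnik and Amosov \cite{ZA} and Hoff \cite{Hoff}. Tan, Wang and Zhang \cite{TWZ} treated bounded densities with vacuum by higher-order estimates and found the limiting position of a vacuum bubble. Writing the drag as a material derivative is the idea of Li and Shou \cite{LS}. From \cite{Teng} we take the approximation scheme, the conserved particle label of Lemma~\ref{particlelemma}, and its use to compare trajectories and to control large velocities. The multiplier in Section~\ref{relax} and the treatment of the particle energy and of $t=0$ in Appendix~\ref{equality} are standard, and are as in \cite{Teng}. Up to a function of time, $\Sigma$ is the increment along the flow of the potential $b$ of \cite[Section 4]{Teng}. For changes of variables in velocity like that of Section~\ref{strong}, see \cite{BD,HKMM}. We prove all of this in the form needed. The only result quoted about \eqref{sys} is the existence of regular solutions without vacuum \cite{LS}, which is also the starting point of \cite{Teng}.

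Section~\ref{identities} derives the Lagrangian formulas. Parts (i) and (ii) are proved in Sections~\ref{particles} and~\ref{vacuum}. Existence and \eqref{energy} are proved in Appendix~\ref{construction}, which does not depend on those two sections.

\section{Lagrangian identities}\label{identities}
We extend solutions to $x\in\R$ with period $2L$, taking $\rho$ even, $u$ odd and $f(t,-x,-v)=f(t,x,v)$. Let $\T=\R/2L\mathbb Z$, $q=2\gamma/(\gamma+1)\in(1,\gamma)$, and
\[
 M=\int_0^x\rho\dd y,\quad P=M-rx,\quad N=\int_0^xn\dd y,\quad
 \sigma=\nu u_x-\rho^\gamma,\quad F=\rho\int_\R(u-v)f\dd v .
\]
The function $P$ is periodic, vanishes at the walls and satisfies $|P|\le rL$. A hat denotes composition with the fluid flow: $\hat g(t,a)=g(t,X(t,a))$. By a \emph{regular solution} we mean one of the solutions of Li and Shou recalled in Appendix~\ref{weak}.

\begin{lemma}[The fluid flow]\label{fluidlemma}
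For a regular solution, let $X_t=u(t,X)$, $X(0,a)=a$, $J=X_a$, and define $\Sigma$ by \eqref{Sigma}. Then
\begin{gather}
 J\hat\rho=\rho_0,\qquad \Sigma=\nu\log J-\int_0^t\hat\rho^\gamma\dd s,\label{logJ}\\
 J(t)^\gamma=e^{\gamma\Sigma(t)/\nu}+\frac\gamma\nu\,\rho_0^\gamma\int_0^te^{\gamma(\Sigma(t)-\Sigma(s))/\nu}\dd s,\label{KS}\\
 \Sigma_a=J\hat m-m_0+\rho_0(\hat N-N_0).\label{Sigmaa}
\end{gather}
With $C$ depending only on $\gamma,\nu,L$ and upper bounds for $E(0)$ and $\iint f_0$,
\begin{equation}\label{bounds}
\begin{gathered}
 \|\Sigma_a(t)\|_q\le C,\qquad \|\Sigma(t)-\Sigma(s)\|_\infty\le C(1+|t-s|),\\
 \|\rho(t)\|_\infty\le\rho_*(t):=C(1+t^{-1/\gamma}).
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
The continuity equation and $J_t=J\widehat{u_x}$ give \eqref{logJ}. Hence $G=J^\gamma e^{-\gamma\Sigma/\nu}$ satisfies $G(0)=1$ and
\[
 G_t=\frac\gamma\nu\hat\rho^\gamma G=\frac\gamma\nu\rho_0^\gamma e^{-\gamma\Sigma/\nu},
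\]
which is \eqref{KS}. Since $f(t,0,\cdot)$ is even, the kinetic equation gives $N_t=-\int_\R vf\dd v$. Thus $F=\rho(N_t+uN_x)$, and the momentum equation becomes $\rho(\partial_t+u\partial_x)(u+N)=\sigma_x$. In the variable $a$ this reads $\rho_0\partial_t(\hat u+\hat N)=\partial_a\hat\sigma$. Integration in time gives \eqref{Sigmaa}.

The energy bounds $\|\sqrt{\rho_0}\,\hat u\|_2$, and the particle mass bounds $N$. So \eqref{Sigmaa} has the form $\Sigma_a=\sqrt{\rho_0}\,\xi$ with $\|\xi(t)\|_2\le C$, and H\"older's inequality gives the first bound. Next, as $J_t=\partial_a\hat u$ and $u$ vanishes at the walls,
\[
 \frac{\mathrm d}{\mathrm dt}\int\Sigma J\dd a=\int\sigma\dd x-\int\Sigma_a\hat u\dd a
 =-\int\rho^\gamma\dd x-\int\xi\sqrt{\rho_0}\,\hat u\dd a .
\]
The right side is bounded. Since $J/L$ is a probability density and $\Sigma(t)$ has bounded oscillation, the second bound follows. Keeping only $s\ge t-1$ in \eqref{KS}, we obtain $J^\gamma\ge c\rho_0^\gamma\min(t,1)$, which is the third.
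\end{proof}

\begin{lemma}[The particle flow]\label{particlelemma}
For a regular solution, the measure $f(t)\dd x\dd v$ on $\R^2$ is the image of $f_0\dd a\dd v$ under $(a,v)\mapsto(Y,V)(t,a,v)$, where
\begin{equation}\label{ode}
 \dot Y=V=v+M(0,a)-M(t,Y),\qquad Y(0)=a .
\end{equation}
\end{lemma}
\begin{proof}
The characteristics satisfy $\dot Y=V$ and $\dot V=\rho(u-V)$. Since $M_t=-m$ and $M_x=\rho$, the sum $V+M(t,Y)$ is constant along them.
\end{proof}

Replacing $a$ by $a+2L$ translates $Y$ by $2L$, so the lemma also holds on $\T\times\R$. Note that $\rho_*$ is integrable at $t=0$. The last bound in \eqref{bounds} therefore makes \eqref{ode} uniquely solvable for any continuous $M$. In fact all these formulas survive for the data \eqref{data}, as we show in Appendix~\ref{construction}.

\begin{proposition}\label{limit}
Limit solutions exist, and each is a finite-energy weak solution satisfying \eqref{energy}. For each of them there are a continuous function $\Sigma$ on $[0,\infty)\times[0,L]$, with $\Sigma(t)\in W^{1,q}$, and absolutely continuous homeomorphisms $X(t,\cdot)$ of $[0,L]$, with $J=X_a>0$, such that \eqref{logJ}--\eqref{bounds} and the conclusion of Lemma~\ref{particlelemma} hold at every time. Along a subsequence of the approximations, $\rho_k(t)\to\rho(t)$ in $L^\gamma$ for every $t$.
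\end{proposition}

We will twice use the usual moment inequality: for bounded $h\ge0$ on $\R$,
\begin{equation}\label{interp}
 \Big(\int_\R h\dd s\Big)^3\le27\,\|h\|_{L^\infty(\R)}^2\int_\R s^2h\dd s .
\end{equation}
It follows by optimizing $R$ in $\int_\R h\le2R\|h\|_{L^\infty(\R)}+R^{-2}\int_\R s^2h$.

\section{The limit of the particle density}\label{particles}
In this section and the next, $(\rho,u,f)$ is a limit solution with $r>0$, and $S_0=M(0,\cdot)/r$ is defined on all of $\R$.

\subsection{Integrability of the relative energy}\label{relax}
Let $Q=\int\rho^\gamma(\rho-r)=\int(\rho^\gamma-r^\gamma)(\rho-r)$. A chord of $s\mapsto s^\gamma$ on $[0,\infty)$ with one end at $r$ has slope at least $r^{\gamma-1}$. Hence
\begin{equation}\label{Q1}
 \|P\|_\infty^2\le L\|\rho-r\|_2^2\le Lr^{1-\gamma}Q .
\end{equation}
Moreover,
\begin{equation}\label{Q2}
 0\le r\int(\rho^\gamma-r^\gamma)\le\int(\rho^{\gamma+1}-r^{\gamma+1})\le(\gamma+1)Q .
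\end{equation}
The outer inequalities hold by convexity, and the two middle terms differ by $Q\ge0$. We claim that
\begin{equation}\label{Qint}
 \int_0^\infty Q\dd t<\infty .
\end{equation}
On $(0,1)$ use $Q\le C\rho_*$. For $t\ge1$, consider first a regular approximation, with its own mean density, which stays bounded away from zero. Multiplying its momentum equation by $P$ and using $P_t=-m$ gives
\[
 Q=\frac{\mathrm d}{\mathrm dt}\int mP+r\int\rho u^2+\nu\int u_x(\rho-r)+\int FP .
\]
Here $\int\rho u^2\le rL\|u\|_\infty^2\le CD$, and $\|F\|_1^2\le C\rho_*(1)D$ by Cauchy--Schwarz. By \eqref{Q1} the last three terms add up to at most $CD+Q/2$. The energy bounds $\int mP$ and $\int_0^\infty D$, so $\int_1^\infty Q\le C$ uniformly in the approximation. Fatou's lemma proves \eqref{Qint}.

For the particles, write \eqref{ode} as $\dot Y=r(S_0(a)+v/r-Y)-P(t,Y)$. Since $|a-S_0(a)|\le L$, Duhamel's formula gives
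\begin{equation}\label{position}
 \Big|Y-S_0(a)-(1-e^{-rt})\frac vr\Big|\le\varepsilon(t):=Le^{-rt}+\int_0^te^{-r(t-s)}\|P(s)\|_\infty\dd s\le L .
\end{equation}
Consequently $|V|\le e^{-rt}|v|+r\varepsilon(t)+\|P(t)\|_\infty$. By \eqref{Q1} and \eqref{Qint}, $\|P\|_\infty$ lies in $L^2(0,\infty)$, and so does $\varepsilon$ by Young's convolution inequality. Thus $\iint v^2f$ is integrable in time.

Together with $\int\rho u^2\le CD$ and \eqref{Q2}, this shows that $\E=E-Lr^\gamma/(\gamma-1)$ is a sum of three nonnegative integrable functions of time. It is nonincreasing by \eqref{energy}, so it tends to zero. In particular $\|\rho(t)\|_\gamma\to\|r\|_\gamma$, while $\|(\rho+r)/2\|_\gamma\ge\|r\|_\gamma$ by Jensen's inequality. Using the uniform convexity of $L^\gamma$, we conclude that
\begin{equation}\label{decay}
 \|\rho(t)-r\|_\gamma+\|m(t)\|_1+\|P(t)\|_\infty+\varepsilon(t)\longrightarrow0 .
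\end{equation}

\subsection{The limit of the integrated stress}
By \eqref{logJ}, $\hat M=rS_0$, so $X=S_0-\hat P/r\to S_0$ uniformly. By \eqref{position}, $Y\to S_0(a)+v/r$. Therefore $n(t)$ converges weakly, as a measure on $\T$, to the image of $f_0$ under the latter map. This image has the even periodic density
\begin{equation}\label{ninf}
 n_\infty(x)=r\int_\R f_0\big(a,r(x-S_0(a))\big)\dd a .
\end{equation}
Testing with the even periodic function $\varphi(\operatorname{dist}(\cdot,2L\mathbb Z))$ and halving gives \eqref{profile}. The monotone functions $N(t,\cdot)$ converge pointwise to the continuous function $N_\infty(x)=\int_0^xn_\infty$, and hence uniformly on $[0,L]$.

\begin{proposition}\label{stress}
As $t\to\infty$, $\Sigma(t)+r^\gamma t$ converges uniformly on $[0,L]$ to a function $\Sigma_\infty$ which differs from $\nu\log W_0$ by a constant. Moreover,
\begin{equation}\label{sup}
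 \limsup_{t\to\infty}\|\rho(t)\|_\infty\le r .
\end{equation}
\end{proposition}
\begin{proof}
Since $\|J\hat m\|_1=\|m\|_1\to0$, formula \eqref{Sigmaa} gives
\[
 \Sigma_a(t)\longrightarrow\rho_0N_\infty(S_0)-m_0-\rho_0N_0=(\nu\log W_0)'\qquad\text{in }L^1 .
\]
For the first assertion it is now enough that one weighted mean of $\Sigma(t)+r^\gamma t$ converge. We take the weight $\rho_0$. By \eqref{logJ},
\begin{equation}\label{mean}
 \int\rho_0\big(\Sigma(t)+r^\gamma t\big)\dd a
 =\nu\int\rho_0\log\rho_0-\nu\int\rho(t)\log\rho(t)-\int_0^t\!\!\int(\rho^{\gamma+1}-r^{\gamma+1}).
\end{equation}
The right side converges by \eqref{decay}, \eqref{Q2} and \eqref{Qint}.

It follows that $\Sigma(t)-\Sigma(s)=-r^\gamma(t-s)+o(1)$, uniformly in $a$ and in $s\in[t/2,t]$. Where $\rho_0>0$, formula \eqref{KS} then yields, uniformly in $a$,
\[
 \hat\rho^{-\gamma}=\frac{J^\gamma}{\rho_0^\gamma}\ge(1-o(1))\,\frac\gamma\nu\int_{t/2}^te^{-\gamma r^\gamma(t-s)/\nu}\dd s=r^{-\gamma}-o(1).
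\]
Elsewhere $\hat\rho=0$. This proves \eqref{sup}.
\end{proof}

\subsection{Strong convergence}\label{strong}
Fix $a$. By \eqref{ode}, a difference quotient $d(t)$ of $v\mapsto Y(t,a,v)$ solves $\dot d=1-\alpha(t)d$ with $d(0)=0$ and $0\le\alpha(t)\le\|\rho(t)\|_\infty$. Hence
\[
 d(t)\ge\kappa(t):=\int_0^t\exp\Big(-\int_{t-s}^t\|\rho(\tau)\|_\infty\dd\tau\Big)\dd s,
 \qquad \liminf_{t\to\infty}\kappa(t)\ge\frac1r,
\]
where the last inequality comes from \eqref{sup} and Fatou's lemma. For $t>0$ the map $v\mapsto Y$ is thus an increasing bijection of $\R$. Its inverse $x\mapsto\Gamma(t,a,x)$ is Lipschitz, with $0\le\Gamma_x\le1/\kappa(t)$. From \eqref{position},
\begin{equation}\label{Gamma}
 \Gamma(t,a,x)\longrightarrow r(x-S_0(a)),\qquad |x-a|\le2L+|\Gamma(t,a,x)|/r .
\end{equation}
For $g\in L^1(\T\times\R)$, the images of $g$ under $Y(t)$ and under $S_0(a)+v/r$ have the densities
\[
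 \Pi_tg(x)=\int_\R g(a,\Gamma)\,\Gamma_x\dd a,\qquad
 \Pi_\infty g(x)=r\int_\R g\big(a,r(x-S_0(a))\big)\dd a .
\]
These operators are contractions from $L^1(\T\times\R)$ to $L^1(\T)$ and preserve integrals. Also $n(t)=\Pi_tf_0$ and $n_\infty=\Pi_\infty f_0$. We claim that
\begin{equation}\label{L1}
 \Pi_tg\longrightarrow\Pi_\infty g\quad\text{in }L^1(\T)\qquad\text{for every }g\in L^1(\T\times\R).
\end{equation}
By linearity and density we may take $0\le g\in C_c(\T\times\R)$. By \eqref{Gamma}, only a bounded range of $x-a$ contributes, and
\[
 \Pi_tg(x)\le\frac1{\kappa(t)}\int_\R g(a,\Gamma)\dd a\longrightarrow\Pi_\infty g(x)
\]
pointwise and boundedly. So the positive part of $\Pi_tg-\Pi_\infty g$ tends to zero in $L^1(\T)$. The negative part has the same integral, and \eqref{L1} follows.

Finally, apply \eqref{interp} in the variable $s=a-x$ to $h=f_0(a,\Gamma)\Gamma_x$. For large $t$ we have $h\le2r\|f_0\|_\infty$, so \eqref{Gamma} gives
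\[
 n(t)^3\le C\,\Pi_t\big[(1+v^2)f_0\big]\qquad\text{a.e. in }\T .
\]
By \eqref{L1}, the right side converges in $L^1$, and $n(t)\to n_\infty$ in $L^1$. Vitali's theorem gives $n(t)\to n_\infty$ in $L^3$. This proves Theorem~\ref{main}\,(i).

\section{The limit of the vacuum set}\label{vacuum}
\begin{proof}[Proof of Theorem~\ref{main}\,\textup{(ii)}]
By \eqref{logJ}, $\hat\rho$ vanishes exactly on $Z_0$, and there $J=e^{\Sigma/\nu}$ by \eqref{KS}. Substitute $x=X(t,a)$ and use Proposition~\ref{stress} and $X\to S_0$:
\[
 e^{r^\gamma t/\nu}\int_{Z_t}\varphi\dd x=\int_{Z_0}\varphi(X)\,e^{(\Sigma+r^\gamma t)/\nu}\dd a
 \longrightarrow\int_{Z_0}\varphi(S_0)\,e^{\Sigma_\infty/\nu}\dd a .
\]
Thus $\lambda_\infty$ is the image of $\mathbf 1_{Z_0}e^{\Sigma_\infty/\nu}\dd a$ under $S_0$. The weight is continuous, positive and proportional to $W_0$. This gives the criterion for $V_*>0$ and \eqref{normalized}. The measure is singular because $S_0$ is monotone and absolutely continuous, so that $|S_0(Z_0)|\le\int_{Z_0}S_0'=0$.
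\end{proof}

\begin{remark}
The constant in Proposition~\ref{stress}, and with it $V_*$, is obtained by letting $t\to\infty$ in \eqref{mean}:
\[
 \int\rho_0\Sigma_\infty=\nu\int\rho_0\log\frac{\rho_0}r-\int_0^\infty\!\!\int(\rho^{\gamma+1}-r^{\gamma+1}).
\]
The last integral is nonnegative, so omitting it bounds $V_*$ from above in terms of the data.
\end{remark}

\appendix
\section{Existence and the energy equality}\label{construction}
We prove Proposition~\ref{limit}.

\subsection{Weak solutions and regular approximations}\label{weak}
As in \cite{Teng}, a \emph{finite-energy weak solution} has $\rho,f\ge0$ and, on bounded time intervals,
\begin{gather*}
 \rho\in L^\infty_tL^\gamma_x,\qquad\sqrt\rho\,u\in L^\infty_tL^2_x,\qquad u\in L^2_tH^1_0,\\
 (1+v^2)f\in L^\infty_tL^1_{x,v},\qquad\rho f(u-v)\in L^1_{t,x,v},\qquad D\in L^1_t .
\end{gather*}
It satisfies \eqref{sys} with its initial data against $C^1$ test functions on the closed interval, with compact support in $t\in[0,\infty)$ and in $v$. At $x=0,L$ the tests for momentum vanish and the kinetic tests are even in $v$. The energy is computed from the weakly continuous representatives of $\rho,m,f$.

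We quote the following from Li and Shou \cite[Theorem 1.1]{LS}.

\smallskip
\emph{Let $\rho_0>0$, $u_0$ and $f_0\ge0$ be smooth and periodic in $x$, with $f_0$ compactly supported in $v$. Then \eqref{sys} has a unique global periodic solution with $\rho>0$, $\rho,u\in C_tH^2_x$, $u_t\in L^2_{\rm loc}$, and $f\ge0$ of class $C^1$ with bounded velocity support.}

\smallskip\noindent
Constant viscosity is their case $\beta=0$, and their period is one after dividing $x,v,u$ by $2L$ and multiplying $f$ by $2L$. If the data have the symmetry of Section~\ref{identities}, so does the solution, by uniqueness. These symmetric solutions are our regular solutions. They satisfy the boundary conditions on $I$, and integration by parts gives the weak formulation and \eqref{energy}.

A \emph{limit solution} is a distributional limit of regular solutions $(\rho_k,u_k,f_k)$ with $\sup_k\|f_{0,k}\|_\infty<\infty$ and
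\begin{equation}\label{approx}
 \|\rho_{0,k}-\rho_0\|_\gamma+\big\|\sqrt{\rho_{0,k}}\,u_{0,k}-m_0/\sqrt{\rho_0}\big\|_2+\iint(1+v^2)|f_{0,k}-f_0|\longrightarrow0 .
\end{equation}
Such data exist. Using even kernels and cutoffs, mollify $\rho_0+1/k$, divide a mollification of $m_0/\sqrt{\rho_0}$ by $\sqrt{\rho_{0,k}}$, and truncate and mollify $f_0$. Note that $E_k(0)\to E(0)$ and $m_{0,k}\to m_0$ in $L^q$.

Fix any such sequence. It suffices to find a subsequence whose limit has the properties in Proposition~\ref{limit}.

\subsection{Convergence of the two flows}
Times below lie in $[0,T]$, and a diagonal subsequence serves for all $T$. By \eqref{bounds}, the functions $\Sigma_k(t)$ are bounded in $W^{1,q}$. They therefore lie in a compact subset of $C([0,L])$, on which the $L^1$ and $L^\infty$ distances are uniformly equivalent. By \eqref{KS}, $J_k\ge c_T>0$. Hence
\[
 \|\partial_t\Sigma_k\|_1\le c_T^{-1}\|\sigma_k\|_1\le C_T(1+D_k^{1/2}),\qquad
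 \|\Sigma_k(t)-\Sigma_k(s)\|_1\le C_T|t-s|^{1/2}.
\]
By the Arzel\`a--Ascoli theorem and the energy bound, a subsequence satisfies
\[
 \Sigma_k\to\Sigma\ \text{ uniformly},\qquad u_k\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0).
\]
No further extraction is needed. We prove the other convergences along an arbitrary sequence $t_k\to t$. This shows at the same time that they are uniform in time and that the limits are continuous in time, in the topology concerned.

\smallskip\noindent\emph{The density.}
Define $J$ by \eqref{KS} and $X=\int_0^aJ$. Then $J_k(t_k)^\gamma\to J(t)^\gamma$ in $L^1$, so $J_k(t_k)\to J(t)$ in $L^\gamma$ and $X_k\to X$ uniformly. Since $J_k,J\ge c_T$, each $X(t,\cdot)$ is a homeomorphism of $[0,L]$, and the spatial inverses $X_k^{-1}$ converge uniformly to $X^{-1}$. Define $\rho$ by $J\hat\rho=\rho_0$. Reversing the computation of $G_t$ in Lemma~\ref{fluidlemma} gives the rest of \eqref{logJ}. For $\theta\in\{1,\gamma\}$ and continuous $\varphi$,
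\[
 \int\varphi\,\rho_k(t_k)^\theta\dd x=\int\varphi(X_k)\rho_{0,k}^\theta J_k^{1-\theta}\dd a
 \longrightarrow\int\varphi(X)\rho_0^\theta J^{1-\theta}\dd a=\int\varphi\,\rho(t)^\theta\dd x ,
\]
because $J_k^{1-\theta}$ is bounded and converges in measure. This is weak convergence in $L^\gamma$ together with convergence of the norms. So $\rho_k(t_k)\to\rho(t)$ strongly in $L^\gamma$. The bounds \eqref{bounds} persist, and $M_k\to M$ locally uniformly.

\smallskip\noindent\emph{The particles.}
Define $(Y,V)$ by \eqref{ode}. The functions $M_k(t,\cdot)$ and $M(t,\cdot)$ have the common Lipschitz constant $\rho_*\in L^1(0,T)$, so Gronwall's lemma gives $(Y_k,V_k)\to(Y,V)$ locally uniformly. Hence $f_k(t_k)$ converges weakly, as a measure on $\T\times\R$, to the image $f(t)$ of $f_0$ under $(Y,V)(t)$. Along characteristics $f_k$ grows at the rate $\rho_k\le\rho_*$. With the energy bound and \eqref{interp}, this gives
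\begin{equation}\label{fbounds}
 \|f_k(t)\|_\infty+\iint(1+v^2)f_k(t)+\|n_k(t)\|_3\le C_T .
\end{equation}
Therefore $f(t)$ is a function with the same bounds, $(1+|v|)f_k(t_k)\rightharpoonup(1+|v|)f(t)$ weakly in $L^1$, and $N_k\to N$ uniformly.

\smallskip\noindent\emph{The momentum.}
Define $m$ by \eqref{Sigmaa}. We have $\partial_a\Sigma_k(t_k)\rightharpoonup\Sigma_a(t)$ in $L^q$, so \eqref{Sigmaa} gives $(J_k\hat m_k)(t_k)\rightharpoonup(J\hat m)(t)$ in $L^q$. Pairing with $\varphi(X_k)$, and recalling that the energy bounds $\|m_k\|_q$, we get $m_k(t_k)\rightharpoonup m(t)$ in $L^q$.

\smallskip
All the formulas in Proposition~\ref{limit} now hold at every time, and $\rho,m,f$ take their initial values. The energy is lower semicontinuous under these convergences. For its first term this follows from $\int m^2/\rho=\sup\int(2m\varphi-\rho\varphi^2)$, the supremum being over continuous $\varphi$. Since $E_k(t)\le E_k(0)$, we obtain
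\begin{equation}\label{atzero}
 \sup_{t\ge0}E(t)\le E(0)\le\liminf_{t\downarrow0}E(t).
\end{equation}

\subsection{The limiting equations}
One observation handles every product with $u_k$. Suppose that measures $g_k(t)$ on $[0,L]$ converge weakly to $g(t)$ for a.e.\ $t$, and that their total variations are bounded by a fixed function in $L^2(0,T)$. Then
\begin{equation}\label{product}
 \int_0^T\langle g_k,u_k\rangle\dd t\longrightarrow\int_0^T\langle g,u\rangle\dd t .
\end{equation}
Indeed, $H_0^1$ embeds compactly in $C([0,L])$, so $g_k(t)\to g(t)$ in $H^{-1}$. By dominated convergence, $g_k\to g$ in $L^2(0,T;H^{-1})$.

Let $\varphi(t,x)$ be continuous. Taking $g_k=\rho_k\varphi$ shows that $m=\rho u$. Taking $g_k=m_k\varphi$ gives the limit of the convective term. Taking $g_k(t)=\delta_{X_k(t,a)}$ gives
\begin{equation}\label{flow}
 X(t,a)=a+\int_0^t\hat u(s,a)\dd s .
\end{equation}

For the drag, fix $t>0$ and split the velocities at $|v|=R\ge1$. By \eqref{fbounds},
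\[
 \iint|\rho_k-\rho|(1+|v|)f_k\le C_TR^2\|\rho_k-\rho\|_1+C_T\rho_*(t)/R .
\]
Hence $(1+|v|)\rho_kf_k\rightharpoonup(1+|v|)\rho f$ weakly in $L^1$ at each $t>0$. We also have
\[
 \iint\rho_kf_k\le\|\rho_k\|_2\|n_k\|_2\le C_T\rho_*^{1/2}\in L^2(0,T),\qquad
 \iint|v|\rho_kf_k\le C\rho_*\in L^1(0,T),
\]
and likewise in the limit. In particular $\rho_k(u_k-v)f_k$ is bounded in $L^1_{t,x,v}$, and $\rho(u-v)f$ is integrable. Let $\psi(t,x,v)$ be bounded and continuous. Use \eqref{product} with $g_k=\rho_k\int_\R\psi f_k\dd v$ for the term in $u_k$, and dominated convergence for the term in $v$. The result is
\begin{equation}\label{drag}
 \int_0^T\!\!\iint\psi\,\rho_k(u_k-v)f_k\longrightarrow\int_0^T\!\!\iint\psi\,\rho(u-v)f .
\end{equation}
The pressure converges in $C([0,T];L^1)$, and the remaining terms are linear. So the three equations hold in the limit, with the stated test functions. Only $D\in L^1$ and \eqref{energy} are left to prove.

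\subsection{The energy equality}\label{equality}
Fix $0<\tau<T$. On $[\tau,T]$ the density is bounded. As $u\in L^2_tH^1_0$, it follows that $\sigma\in L^2_{t,x}$, $F\in L^2_tL^1_x$ and $\rho f(u^2+v^2)\in L^1_{t,x,v}$ there. We show that each of the three parts of $E$ is locally absolutely continuous on $(\tau,T)$ and compute its derivative.

\smallskip\noindent\emph{Internal energy.}
Put $U=\hat u$. For a.e.\ $t$ we have $U=\int_0^Xu_x\dd x=\int_0^aJ\widehat{u_x}$, that is, $U_a=J\widehat{u_x}$. By \eqref{flow}, $J(\cdot,a)$ is absolutely continuous for a.e.\ $a$, with $J_t=J\widehat{u_x}$. So \eqref{logJ} gives $\Sigma_t=\hat\sigma$, and
\begin{equation}\label{e1}
 \frac{\mathrm d}{\mathrm dt}\int\frac{\rho^\gamma}{\gamma-1}\dd x
 =\frac{\mathrm d}{\mathrm dt}\int\frac{\rho_0^\gamma J^{1-\gamma}}{\gamma-1}\dd a=-\int\rho^\gamma u_x\dd x .
\end{equation}

\noindent\emph{Fluid kinetic energy.}
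Let $\HH$ be the Hilbert space of absolutely continuous functions $\phi$ on $[0,L]$ which vanish at the endpoints and satisfy
\[
 \|\phi\|_\HH^2=\int\frac{|\phi'|^2}{1+\rho_0}\dd a<\infty .
\]
By Cauchy--Schwarz, $\|\phi\|_\infty\le\|\phi'\|_1\le C\|\phi\|_\HH$. On $[\tau,T]$, formula \eqref{KS} gives $c(1+\rho_0)\le J\le C(1+\rho_0)$. Since $\int U_a^2/J=\|u_x\|_2^2$, we have $U\in L^2(\tau,T;\HH)$. Similarly,
\[
 \langle\Lambda(t),\phi\rangle=-\int\hat\sigma\phi'\dd a-\int J\hat F\phi\dd a
\]
satisfies $\|\Lambda\|_{\HH^*}\le C(\|\sigma\|_2+\|F\|_1)$, so $\Lambda\in L^2(\tau,T;\HH^*)$.

A regular solution obeys $\partial_t(J\hat m)=\partial_a\hat\sigma-J\hat F$. Hence, for $\phi\in\HH$,
\[
 \int\big((J\hat m)(t)-m_0\big)\phi\dd a=-\int\Sigma(t)\phi'\dd a-\int_0^t\!\!\int F\,\phi(X^{-1})\dd x\dd s .
\]
This identity passes to the limit. For the last term we use \eqref{drag}, the $L^1$ bound on $F_k$ and the uniform convergence of $X_k^{-1}$. Since $J\hat m=\rho_0U$ for a.e.\ $t$, it says that $\partial_t(\rho_0U)=\Lambda$ in $\HH^*$ on $(\tau,T)$.

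The weight $\rho_0$ does not depend on time, so the classical argument of Lions and Magenes \cite{LM} applies. If a superscript $\delta$ denotes mollification in time, then
\[
 \frac{\mathrm d}{\mathrm dt}\,\frac12\int\rho_0|U^\delta|^2=\langle\Lambda^\delta,U^\delta\rangle,\qquad
 \frac{\mathrm d}{\mathrm dt}\,\frac12\int\rho_0|U^\delta-U^{\delta'}|^2=\langle\Lambda^\delta-\Lambda^{\delta'},U^\delta-U^{\delta'}\rangle .
\]
In the second identity, both the differentiated quantity and its derivative tend to zero in $L^1_{\rm loc}(\tau,T)$ as $\delta,\delta'\to0$. So $\sqrt{\rho_0}\,U^\delta$ converges in $L^2(I)$, locally uniformly in time, to a continuous representative $w$ of $\sqrt{\rho_0}\,U$, which vanishes on $Z_0$. The equality $J\hat m=\sqrt{\rho_0}\,w$ holds for a.e.\ $t$, and both sides are weakly continuous in $L^q$. It therefore holds for every $t\in(\tau,T)$, and so does $\int m^2/\rho\dd x=\|w\|_2^2$. Letting $\delta\to0$ in the first identity gives
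\begin{equation}\label{e2}
 \frac{\mathrm d}{\mathrm dt}\int\frac{m^2}{2\rho}\dd x=\langle\Lambda,U\rangle=-\int\sigma u_x\dd x-\int Fu\dd x .
\end{equation}

\noindent\emph{Particle energy.}
Test the kinetic equation with $\frac12v^2\chi(v/R)$, where $\chi$ is an even cutoff equal to one near zero. By weak continuity, the resulting identity holds between any two times. The derivative of the test is at most $C|v|$, so dominated convergence as $R\to\infty$ gives
\begin{equation}\label{e3}
 \frac{\mathrm d}{\mathrm dt}\,\frac12\iint v^2f=\iint\rho f(u-v)v .
\end{equation}

The sum of \eqref{e1}, \eqref{e2} and \eqref{e3} is $E'=-D$. Thus $E(t)+\int_s^tD=E(s)$ whenever $0<s\le t$. By \eqref{atzero}, $E(s)\to E(0)$ as $s\downarrow0$. Monotone convergence gives $D\in L^1$ and \eqref{energy}. This completes the proof of Proposition~\ref{limit}, and with it the proof of Theorem~\ref{main}.\qed

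\section*{Declaration of generative AI use}
This note, including its proofs, was written by an AI system.

\end{document}
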